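\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage{thmtools,thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\up}[1]{\textup{#1}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\conv}{\smile}
\newcommand{\N}{\mathbf{N}}
\newcommand{\M}{\mathbf{M}}

\begin{document}

\title[Undecidability for complemented semigroups]{A short proof of undecidability of representability for complemented semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complemented semigroup of relations is a family of subsets of $X\times X$ closed under composition and complement. Hirsch, Jackson and \v{S}emrl answered a question of Schein by proving that no algorithm recognises the finite algebras isomorphic to such a family, whether $X$ is arbitrary or is required to be finite. We give a short proof that quotes only the undecidability of the uniform word problem for groups and for finite groups. The idea is to let the universal relation, rather than the empty one, absorb all unwanted products. In an appendix we show that the same algebras give undecidability for relativised complement, a case which those authors left open.
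\end{abstract}

\maketitle

\section{Introduction}

A \emph{representation} of an algebra $(M,-,\comp)$ over a set $X$ is an injective map $\theta$ from $M$ to the binary relations on $X$ that takes $\comp$ to relational composition and $-$ to complement in $X\times X$. For composition alone, representability amounts to associativity. For Tarski's full signature of relation algebra, Hirsch and Hodkinson~\cite{hirhod} showed that representability of finite algebras is undecidable. In his 1991 survey, Schein~\cite{sch91} asked for a description of the representable algebras in the signature $\{-,\comp\}$, and Neuzerling~\cite[Problem~3.10]{neu} later posed the associated decision problems. Hirsch, Jackson and \v{S}emrl~\cite{HJS} proved that both representability and representability over a finite set are undecidable in this signature.

Their proof encodes a partial group by injective partial functions. Closing these under complement leads to an algebra of formal sums, and much of the work goes into recovering the functions from an arbitrary representation. They identify the universal relation, factor the base so that the identity element becomes equality, express injectivity by an equation, and recover domains and ranges. Green's relations and a lemma of Sapir then produce a group.

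The proof below needs none of these steps. We represent elements of a group $G$ by relations between coordinates of $G^3$, instead of by bijections between three disjoint copies of $G$. Every unwanted product is then the universal relation, and closing under complement merely doubles the number of elements. In the other direction, the equation $r\comp(-s)=-(r\comp s)$ lets us cancel $r$ by composing with its converse, and this is enough to write down an embedding into a group.

\subsection{Results}
As in~\cite{HJS}, a statement containing ``[finite]'' is to be read twice, once with every occurrence of that word and once with none. The first sentence of the following theorem is \cite[Theorem~1.1]{HJS}.

\begin{restatable}{thm}{thmmain}\label{thm:main}
No algorithm decides whether a finite $\{-,\comp\}$-structure has a representation over some \up[finite\up] set. This remains true for structures in which $\comp$ is associative with a zero $0$, and every product of three nonzero elements equals $-0$.
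\end{restatable}

The proof runs from Section~\ref{sec:operations} to Section~\ref{sec:proof}. We also give two further applications of it, on which Theorem~\ref{thm:main} does not depend. The first is the extension to richer signatures stated in \cite[Corollary~1.2]{HJS}.

\begin{cor}\label{cor:boolean}
Representability over a \up[finite\up] set is undecidable for finite structures in any signature that contains $\{-,\comp\}$ and is definable in the Boolean monoid signature $\{0,1,-,+,1',\comp\}$.
\end{cor}

The second concerns \emph{relativised representations}, in which complements are taken within the union of all the representing relations instead of within $X\times X$. It answers the problem left open in \cite[Section~3]{HJS}, which is also part of Neuzerling's problem, and to our knowledge it is new.

\begin{restatable}{thm}{thmrelative}\label{thm:relative}
No algorithm decides whether a finite $\{-,\comp\}$-structure has a relativised representation over some \up[finite\up] set.
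\end{restatable}

\section{Related work}

Reduction from the embedding problem for partial groups was brought to algebras of relations by Hirsch and Jackson~\cite{hirjac}. It was adapted to ordered complemented semigroups by Neuzerling~\cite{neu}, who also treated relativised complement over finite sets in that signature, to implication semigroups by Lewis-Smith and \v{S}emrl~\cite{LSS}, and to $\{-,\comp\}$ in~\cite{HJS}. We keep this overall plan.

Several ingredients are older. Lemma~\ref{lem:cancel} is an instance of the De Morgan--Schr\"oder rule of the calculus of relations. Lemma~\ref{lem:evans} is Evans' argument~\cite{eva}, in essentially the form used in~\cite{hirjac}. Lemma~\ref{lem:homotopy} is a variant of Sapir's lemma on $\mathscr H$-embeddings~\cite{sap}, whose idea goes back to Albert~\cite{alb}. We prove all three. The encoding of a partial group by the rule $a_{01}\comp b_{12}=(a*b)_{02}$ comes from Kublanovsky's construction in Hall et al.~\cite{HKMST}. The relations that represent these elements below are examples of the block bijections studied by FitzGerald and Leech~\cite{FL}. What is new in the proof of Theorem~\ref{thm:main} is the algebra $\N(P)$ of Section~\ref{sec:construction}, its representation over $G^3$, and the use of Lemma~\ref{lem:cancel} in place of a definition of injectivity.

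\section{Operations}\label{sec:operations}

Write $\Rel(X)$ for the semigroup of all binary relations on $X$, where $(x,z)\in r\comp s$ if $(x,y)\in r$ and $(y,z)\in s$ for some $y$. The complement of $r$ in $X\times X$ is $-r$, and its converse is $r^\conv$. Converse is not in our signature, but we are free to use it when calculating in $\Rel(X)$.

\begin{lem}\label{lem:cancel}
Let $r,s\in\Rel(X)$.
\begin{enumerate}
\item If $r$ has range $X$ and $r\comp(-s)=-(r\comp s)$, then $r^\conv\comp r\comp s=s$.
\item If $s$ has domain $X$ and $(-r)\comp s=-(r\comp s)$, then $r\comp s\comp s^\conv=r$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1), as (2) is its left--right dual. Since $r$ has range $X$, the relation $r^\conv\comp r$ is reflexive, so $s\subseteq r^\conv\comp r\comp s$. Conversely, suppose $(x,y)\in r$ and $(x,z)\in r\comp s$. If $(y,z)\notin s$, then $(x,z)\in r\comp(-s)=-(r\comp s)$, a contradiction.
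\end{proof}

\section{The partial group embedding method}

In this paper a \emph{square partial group} is a finite set $P$, with a subset $A$, an element $e\in A$ and a surjection $*\colon A\times A\to P$, such that for each $a\in A$
\begin{itemize}
\item $e*a=a*e=a$, and
\item $a*a'=a'*a=e$ for some $a'\in A$.
\end{itemize}
A \emph{homomorphism} from $P$ to a group is a map $\varphi$ with $\varphi(a)\varphi(b)=\varphi(a*b)$ for all $a,b\in A$. It is an \emph{embedding} if it is injective.

The only result we quote is the undecidability of the uniform word problem, due to Novikov~\cite{nov} and Boone~\cite{boo} for groups and to Slobodskoi~\cite{slo} for finite groups.

\begin{thm}\label{thm:word}
The following problem is undecidable. Given a finite set $\Sigma$, a finite subset $R$ of the free group $F$ on $\Sigma$, and $w\in F$, is there a homomorphism from $F$ to a \up[finite\up] group whose kernel contains $R$ but not $w$?
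\end{thm}

\begin{lem}\label{lem:evans}
It is undecidable whether a square partial group embeds into a \up[finite\up] group.
\end{lem}

\begin{proof}
Given $\Sigma,R,w$, let $W\subseteq F$ consist of $1$, the letters in $\Sigma$, all prefixes of the words in $R\cup\{w\}$, and the inverses of these. Call a square partial group $P$ a \emph{candidate} if there is a surjection $f\colon W\to A$ that sends $R\cup\{1\}$ to $e$, has $f(w)\ne e$, and satisfies $f(u)*f(v)=f(uv)$ whenever $u,v,uv\in W$. Candidates have at most $|W|^2$ elements, so we can list them up to isomorphism. It suffices to show that the answer to the question in Theorem~\ref{thm:word} is yes exactly when some candidate embeds into a [finite] group.

If the kernel of $h\colon F\to G$ contains $R$ but not $w$, then $A=h(W)$ and $P=AA$ form a candidate inside $G$. Conversely, let $\varphi$ embed a candidate into $G$, and let $h\colon F\to G$ be the homomorphism that agrees with $\varphi\circ f$ on $\Sigma$. The idempotent $\varphi(e)$ is the identity of $G$. So the two maps agree on inverses of letters, and then on all the prefixes by induction on length. Hence the kernel of $h$ contains $R$ but not $w$.
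\end{proof}

A \emph{homotopy} from $P$ to a set $S$ with a binary operation is a triple of maps $\alpha,\beta\colon A\to S$ and $\gamma\colon P\to S$ such that $\alpha(a)\beta(b)=\gamma(a*b)$ for all $a,b\in A$. In particular $\alpha(e)\beta(a)=\gamma(a)=\alpha(a)\beta(e)$.

\begin{lem}\label{lem:homotopy}
Let $(\alpha,\beta,\gamma)$ be a homotopy from $P$ to a semigroup $S$, and suppose that $p,q\in S$ satisfy $p\gamma(a)=\beta(a)$ and $\gamma(a)q=\alpha(a)$ for all $a\in A$. Then $\varphi(c)=p\gamma(c)q$ defines a homomorphism from $P$ to a subgroup of $S$, and $\varphi(c)=\varphi(d)$ implies $\gamma(c)=\gamma(d)$.
\end{lem}

\begin{proof}
For $a\in A$ we have $\varphi(a)=p\alpha(a)=\beta(a)q$. Therefore, for $a,b\in A$,
\[
\varphi(a)\varphi(b)=p\alpha(a)\,\beta(b)q=\varphi(a*b).
\]
The subsemigroup generated by $\varphi(A)$ thus contains $\varphi(P)$ and has identity $\varphi(e)$. It is a group, since $\varphi(a')$ is inverse to $\varphi(a)$. Finally, $\varphi(c)$ determines $\gamma(c)$, because
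\[
\alpha(e)\,\varphi(a*b)\,\beta(e)=\alpha(e)\beta(a)q\;p\alpha(b)\beta(e)
=\gamma(a)q\;p\gamma(b)=\alpha(a)\beta(b)=\gamma(a*b).\qedhere
\]
\end{proof}

\section{Construction}\label{sec:construction}

Let $P$ be a square partial group. The algebra $\N(P)$ has the $4|A|+2|P|+2$ distinct elements
\[
0,\ 1,\qquad a_{01},\ \bar a_{01},\ a_{12},\ \bar a_{12}\quad(a\in A),\qquad c_{02},\ \bar c_{02}\quad(c\in P).
\]
The operation $-$ exchanges $0$ with $1$ and each $c_{ij}$ with $\bar c_{ij}$. For composition, $0$ is a zero,
\begin{equation}\label{eq:table}
a_{01}\comp b_{12}=(a*b)_{02},\qquad
\bar a_{01}\comp b_{12}=a_{01}\comp\bar b_{12}=\overline{(a*b)}_{02},
\end{equation}
and every other product of two nonzero elements is $1$.

A product of two nonzero elements is $1$ or has subscript $02$. So every product of three nonzero elements is $1$ under either bracketing, and $\comp$ is associative.

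\section{Proof of the main theorem}\label{sec:proof}

\begin{lem}\label{lem:forward}
If $P$ embeds into a \up[finite\up] group, then $\N(P)$ has a representation over a \up[finite\up] set.
\end{lem}

\begin{proof}
Regard $P$ as a subset of the group $G$. Passing to $G\times\mathbb Z_3$, we may assume $|G|\ge3$. Let $X=G^3$, with points $x=(x_0,x_1,x_2)$, and for $H\subseteq G$ put
\[
[H]_{ij}=\{(x,y)\in X\times X\mid x_i^{-1}y_j\in H\}.
\]
Define
\[
0^\theta=\emptyset,\qquad 1^\theta=[G]_{02}=X\times X,\qquad
c_{ij}^\theta=[\{c\}]_{ij},\qquad \bar c_{ij}^{\,\theta}=[G\setminus\{c\}]_{ij}.
\]
This map preserves complement. If $\emptyset\ne H\ne G$, then membership of $(x,y)$ in $[H]_{ij}$ depends on $x_i$, on $y_j$, and on no other coordinate. The relation therefore determines $i$, $j$ and $H$, so $\theta$ is injective.

A pair $(x,z)$ lies in $[H]_{ij}\comp[K]_{kl}$ exactly when some $y\in X$ has $y_j\in x_iH$ and $y_k\in z_lK^{-1}$. If $j\neq k$, these two coordinates can be chosen independently. So for nonempty $H$ and $K$,
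\[
[H]_{ij}\comp[K]_{kl}=
\begin{cases}
[HK]_{il}&\text{if }j=k,\\
X\times X&\text{if }j\ne k.
\end{cases}
\]
Among the subscripts $01,12,02$, the first case occurs only for $01$ followed by $12$. There we have
\[
\{a\}\{b\}=\{ab\},\quad (G\setminus\{a\})b=a(G\setminus\{b\})=G\setminus\{ab\},\quad
(G\setminus\{a\})(G\setminus\{b\})=G.
\]
For the last equality, write $g=h(h^{-1}g)$ with $h\notin\{a,gb^{-1}\}$. These are precisely the products prescribed in $\N(P)$, so $\theta$ preserves composition.
\end{proof}

The converse uses only a few of the equations that hold in $\N(P)$.

\begin{lem}\label{lem:back}
Let $(\alpha,\beta,\gamma)$ be a homotopy from $P$ to a $\{-,\comp\}$-structure $\M$, with $\gamma$ injective. Suppose that $\M$ has elements $1$ and $0=-1$ such that
\begin{equation}\label{eq:laws}
\alpha(e)\comp(-\beta(a))=-\gamma(a)=(-\alpha(a))\comp\beta(e),\qquad
t\comp\alpha(e)=t=\beta(e)\comp t
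\end{equation}
for all $a\in A$ and $t\in\{0,1\}$. If $\M$ has a representation over a \up[finite\up] set $X$, then $P$ embeds into a \up[finite\up] group.
\end{lem}

\begin{proof}
Identify the elements of $\M$ with the relations representing them. The union of $0$ and $1$ is $X\times X$, so the equations involving $t$ give
\[
(X\times X)\comp\alpha(e)=X\times X=\beta(e)\comp(X\times X).
\]
Thus $\alpha(e)$ has range $X$ and $\beta(e)$ has domain $X$. By Lemma~\ref{lem:cancel} and the remaining equations, $\alpha(e)^\conv\comp\gamma(a)=\beta(a)$ and $\gamma(a)\comp\beta(e)^\conv=\alpha(a)$ for all $a\in A$. By Lemma~\ref{lem:homotopy}, the map
\[
c\mapsto\alpha(e)^\conv\comp\gamma(c)\comp\beta(e)^\conv
\]
embeds $P$ into a subgroup of $\Rel(X)$, which is finite if $X$ is.
\end{proof}

We can now prove the main theorem.

\thmmain*

\begin{proof}
The maps $\alpha(a)=a_{01}$, $\beta(b)=b_{12}$, $\gamma(c)=c_{02}$ satisfy the hypotheses of Lemma~\ref{lem:back}, by the definition of $\N(P)$. Together with Lemma~\ref{lem:forward}, this shows that $\N(P)$ has a representation over a [finite] set if and only if $P$ embeds into a [finite] group. Since $\N(P)$ is computable from $P$ and has the stated form, the theorem follows from Lemma~\ref{lem:evans}.
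\end{proof}

\section{Appendix: richer signatures}

To obtain Corollary~\ref{cor:boolean} we apply Lemma~\ref{lem:back} to the Boolean monoid of Hirsch and Jackson~\cite{hirjac}, which we first describe. For $i,j<3$ let $P_{ii}=\{e\}$, $P_{01}=P_{12}=A$, $P_{02}=P$, and $P_{ij}=\emptyset$ if $i>j$. Extend $*$ by $e*c=c*e=c$ for all $c\in P$. Let $\M(P)$ be the Boolean algebra with atoms $c_{ij}$ (for $c\in P_{ij}$) and $w_{ij}$, where $i,j<3$. Let $1_{ij}$ be the sum of the atoms with subscript $ij$, and let $1'=e_{00}+e_{11}+e_{22}$. Composition distributes over sums, including the empty sum. On atoms it is $0$ if the inner subscripts differ, and otherwise
\begin{align*}
c_{ij}\comp d_{jk}&=(c*d)_{ik},&
c_{ij}\comp w_{jk}&=1_{ik}\setminus\textstyle\sum_{d\in P_{jk}}(c*d)_{ik},\\
w_{ij}\comp w_{jk}&=1_{ik},&
w_{ij}\comp d_{jk}&=1_{ik}\setminus\textstyle\sum_{c\in P_{ij}}(c*d)_{ik}.
\end{align*}

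\begin{proof}[Proof of Corollary~\ref{cor:boolean}]
Suppose $P$ lies in a [finite] group $G$, which we may enlarge so that $|G|>2|P|$. On the set $\{0,1,2\}\times G$, label the pair $((i,g),(j,h))$ by $(g^{-1}h)_{ij}$ if $g^{-1}h\in P_{ij}$, and by $w_{ij}$ otherwise. Every atom occurs as a label. Send each element of $\M(P)$ to the set of pairs whose label lies below it. This map is injective and preserves the Boolean operations and $1'$. It preserves composition because
\[
c(G\setminus K)=G\setminus cK,\qquad (G\setminus H)d=G\setminus Hd,\qquad (G\setminus H)(G\setminus K)=G
\]
for $H,K\subseteq P$. So it is a representation in every signature under consideration.

Conversely, suppose $\M(P)$ has a $\{-,\comp\}$-representation over a [finite] set. Put $z_{ij}=\sum_{k\ne i,\,l\ne j}1_{kl}$ and
\[
\alpha(a)=a_{01}+z_{01},\qquad \beta(b)=b_{12}+z_{12},\qquad \gamma(c)=c_{02}+z_{02}.
\]
This is a homotopy with $\gamma$ injective, since $a_{01}\comp z_{12}=z_{01}\comp b_{12}=0$ and $z_{01}\comp z_{12}=z_{02}$. We have $0\comp\alpha(e)=0$, $1\comp\alpha(e)=1$ and
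\begin{align*}
\alpha(e)\comp(-\beta(a))
&=e_{01}\comp\big((1_{12}\setminus a_{12})+1_{10}+1_{11}\big)+z_{01}\comp(1_{02}+1_{22})\\
&=(1_{02}\setminus a_{02})+1_{00}+1_{01}+1_{12}+1_{22}=-\gamma(a).
\end{align*}
The other equations in \eqref{eq:laws} are dual. So $P$ embeds into a [finite] group by Lemma~\ref{lem:back}, and Lemma~\ref{lem:evans} completes the proof.
\end{proof}

\section{Appendix: relativised complement}

A relativised representation over $X$ is an injective map $\theta$ into $\Rel(X)$ that preserves composition and has $(-s)^\theta=T\setminus s^\theta$, where $T$ is the union of all the relations $s^\theta$. The relation $T$ is transitive, but it need not be reflexive or symmetric, so Lemma~\ref{lem:cancel} no longer applies. Instead we work along a chain of points, any two of which are related by $T$.

\thmrelative*

\begin{proof}
Every representation is a relativised representation. By Lemmas~\ref{lem:evans} and~\ref{lem:forward}, it therefore suffices to show that if $\N(P)$ has a relativised representation $\theta$ over a [finite] set $X$, then $P$ embeds into a [finite] group. Fix distinct $c,d\in P$. We find a homomorphism to a [finite] group that separates them. The product of these homomorphisms over all such pairs is the required embedding.

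\smallskip
\emph{A chain.} Since $T=0^\theta\cup1^\theta$, we have $s^\theta\comp T=T=T\comp s^\theta$ for all $s\ne0$. We construct a linear order $Z$ with endpoints $\bot<\top$, and a map $\pi\colon Z\to X$ with $(\pi x,\pi y)\in T$ whenever $x<y$. Write $s(x,y)$ to mean that $x<y$ and $(\pi x,\pi y)\in s^\theta$. We require that exactly one of $c_{02}(\bot,\top)$ and $d_{02}(\bot,\top)$ holds, and that
\begin{equation}\label{eq:dense}
\begin{gathered}
\text{if $x<z$ and $s\ne0$, then $s(x,y)$ and $s(y',z)$}\\
\text{for some $y,y'$ strictly between $x$ and $z$.}
\end{gathered}
\end{equation}
Start with the two endpoints, chosen using $c_{02}^\theta\ne d_{02}^\theta$. In a finite chain, $T=s^\theta\comp T$ lets us insert a suitable new point $y$ immediately above $x$, and $T=T\comp s^\theta$ lets us insert $y'$ immediately below $z$. Transitivity of $T$ maintains the condition on $\pi$, which need not be injective. At each stage do this for all $s\neq 0$ and all $x<z$ from the previous stage, and let $Z$ be the union of the stages.

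For $x<y<z$ in $Z$ and $a,b\in A$, the three products in \eqref{eq:table} show that
\begin{equation}\label{eq:two}
\text{any two of $a_{01}(x,y)$, $b_{12}(y,z)$, $(a*b)_{02}(x,z)$ imply the third.}
\end{equation}

\smallskip
\emph{A quotient.} Let $Y=Z\setminus\{\bot,\top\}$. For $y,y'\in Y$ the following are equivalent:
\begin{enumerate}[(i)]
\item $a_{01}(x,y)$ and $a_{01}(x,y')$ for some $a$ and $x$;
\item $b_{12}(y,z)\iff b_{12}(y',z)$ for all $b$ and all $z>y,y'$;
\item $b_{12}(y,z)$ and $b_{12}(y',z)$ for some $b$ and $z$;
\item $a_{01}(x,y)\iff a_{01}(x,y')$ for all $a$ and all $x<y,y'$.
\end{enumerate}
Indeed, (i) implies (ii) by \eqref{eq:two}, and (ii) implies (iii) because \eqref{eq:dense} gives $z$ with $e_{12}(\max(y,y'),z)$. Dually, (iii) implies (iv) and (iv) implies (i). Write $y\sim y'$ when these conditions hold. This relation is reflexive and symmetric by (ii). If $y\sim y'\sim y''$, choose $x$ with $e_{01}(x,\min(y,y',y''))$. By (iv), $e_{01}$ relates $x$ to all three points, so $y\sim y''$ by (i). Let $\Omega$ be the set of $\sim$-classes. Points with the same image under $\pi$ satisfy (ii), so $\Omega$ is finite if $X$ is.

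For $x\ne\top$, let $xa\in\Omega$ be the class containing the points $y\in Y$ with $a_{01}(x,y)$. For $z\ne\bot$, let $bz\in\Omega$ be the class containing the points $y\in Y$ with $b_{12}(y,z)$. By \eqref{eq:dense}, (i) and (iii), the maps $x\mapsto xa$ and $z\mapsto bz$ are well defined and onto $\Omega$. Moreover,
\begin{equation}\label{eq:meet}
(a*b)_{02}(x,z)\iff xa=bz\qquad\text{whenever }x<z.
\end{equation}
To see this, choose $y,y'$ between $x$ and $z$ with $a_{01}(x,y)$ and $b_{12}(y',z)$. By \eqref{eq:two} the left side is equivalent to $b_{12}(y,z)$, which by (ii) and (iii) is equivalent to $y\sim y'$.

\smallskip
\emph{A homotopy.} We claim that if $a*b=f*g$ and $xa=bz$, then $xf=gz$. For $x<z$ this follows from \eqref{eq:meet}. For $z\le x$, use \eqref{eq:dense} to choose
\[
x'<y'<z\le x<y<z'\quad\text{with}\quad a_{01}(x',y'),\ b_{12}(y',z),\ a_{01}(x,y),\ b_{12}(y,z').
\]
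Then $x'a=bz=xa=bz'$. Applying \eqref{eq:meet} to the pairs $(x,z')$, $(x',z')$ and $(x',z)$ gives $xf=gz'=x'f=gz$, as claimed.

On the disjoint union of $Z$ and $\Omega$, define the relations
\[
\alpha(a)=\{(x,xa)\mid x\in Z,\ x\ne\top\},\qquad \beta(b)=\{(bz,z)\mid z\in Z,\ z\ne\bot\}.
\]
By the claim, $\gamma(a*b)=\alpha(a)\comp\beta(b)$ is well defined, so we have a homotopy. Both $\alpha(e)^\conv\comp\alpha(e)$ and $\beta(e)\comp\beta(e)^\conv$ are the identity on $\Omega$. Hence Lemma~\ref{lem:homotopy} applies with $p=\alpha(e)^\conv$ and $q=\beta(e)^\conv$. The values of the resulting homomorphism $\varphi$ lie in $\Rel(\Omega)$, so the group they generate is finite if $X$ is. By \eqref{eq:meet}, the pair $(\bot,\top)$ lies in exactly one of $\gamma(c)$ and $\gamma(d)$, and so $\varphi(c)\ne\varphi(d)$.
\end{proof}

\end{document}
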